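# Necessity of Maximal Hypoellipticity: From Size Estimates to the Rockland Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that estimates which control only the size of a solution already force maximal hypoellipticity. For a system of any order built from arbitrary Hörmander vector fields, the maximal estimate is equivalent to a Gaussian upper bound on the heat kernel, and also to an uncertainty principle on control balls. For a scalar operator with smooth coefficients, no vector fields need to be given. On a dense open set the operator produces its own graded structure. Either it is Rockland with parameter for this structure, or the best constant in its maximum norm resolvent estimate grows at least logarithmically.

## 1. Introduction

### 1.1. Overview

After Hörmander's theorem on sums of squares [Hör67], Rothschild and Stein [RS76] showed that the sharp regularity of such operators is governed by graded Lie groups. Helffer and Nourrigat proved Rockland's conjecture on these groups [HN79], and proposed a representation theoretic criterion for maximal hypoellipticity of any polynomial in Hörmander vector fields [HN85]. Androulidakis, Mohsen and Yuncken [AMY22] established that criterion. On a graded group, Liu, McDonald, Sukochev and Zanin [LMSZ25] recently turned a uniform Rockland condition on the frozen operators into global estimates.

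The Rockland condition has strong pointwise consequences. Gaussian heat kernel bounds were obtained by Jerison and Sánchez-Calle [JS86] for sums of squares, by ter Elst and Robinson [tER98] on Lie groups, and by Street [Str23, Str24, Str26] for general maximally hypoelliptic operators. One can return from the kernel to the maximal estimate when the *derivatives* of the kernel are also controlled; see [Str23, Chapter 8].

This paper asks whether maximal hypoellipticity is the true boundary of the pointwise theory. We prove that it is, in two senses.

First, a Gaussian bound on the size of the kernel implies the maximal estimate (Theorem 1.4). This holds for systems and at every point, however singular the vector fields are. Singular points are the difficulty. There the Helffer–Nourrigat cone contains representations which live on none of the tangent cones that are groups. We show that approximate solutions attached to these representations must concentrate on sparse sets, which a Gaussian bound forbids.

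Second, the graded structure is itself a consequence of the estimates (Theorem 1.5). A scalar operator which satisfies a resolvent estimate in the maximum norm is, on a dense open set, a Rockland operator for a unique filtration. For elliptic operators such estimates are due to Masuda and Stewart [Ste74]. The model for a converse is Thomée's characterisation of stable difference schemes with constant coefficients in one variable [Tho65]; see [RSC17] for sufficient conditions in several variables.

### 1.2. Polynomials in Hörmander vector fields

Let $M$ be a closed connected $n$-manifold with a smooth positive density. Let $X_1,\dots,X_{n'}$ be real vector fields whose brackets of length at most $s$ span $TM$. We write $\operatorname{dist}$ for the control distance and $B(x,r)$ for its balls. The measure is doubling [NSW85]. Put
$$A_rf(x)=\frac1{|B(x,r)|}\int_{B(x,r)}f .$$
A measurable set $E$ is *$(\theta,r)$-thin* if $A_r1_E\le\theta$ everywhere.

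Fix $m\ge1$ and consider
$$P=\sum_{|\alpha|\le m}a_\alpha X^\alpha, \tag{1.1}$$
where $\alpha$ runs over words and the $a_\alpha$ are smooth matrices, not necessarily square. Let $\mathcal L$ be the Friedrichs extension of $P^\dagger P$.

**Definition 1.1.** The operator (1.1) is *maximally hypoelliptic* if
$$\sum_{|\alpha|\le m}\|X^\alpha u\|_2\le C(\|Pu\|_2+\|u\|_2)\qquad\text{for all smooth }u.$$

### 1.3. Differential operators and weighted frames

Now let $P$ be any scalar differential operator with smooth complex coefficients on any $n$-manifold. For an open set $U$ and $\lambda>0$, let $\kappa_U(\lambda)\le\infty$ be the best constant in
$$\lambda\|u\|_\infty\le\kappa_U(\lambda)\,\|(P+\lambda)u\|_\infty,\qquad u\in C_c^\infty(U).$$

**Definition 1.2.** A *weighted frame adapted to $P$* on an open set consists of pointwise independent real vector fields $X_1,\dots,X_d$, where $0\le d\le n$, and rational weights $w_j>0$, such that
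$$[X_i,X_j]=\sum_{w_k\le w_i+w_j}c_{ij}^kX_k,\qquad P=\sum_{w\cdot\alpha\le1}a_\alpha X_1^{\alpha_1}\cdots X_d^{\alpha_d}, \tag{1.2}$$
with smooth $c_{ij}^k$ and $a_\alpha$.

The fields span a foliation, which is trivial when $d=n$. The numbers $c_{ij}^k(x)$ with $w_k=w_i+w_j$ define a graded Lie algebra $\mathfrak g_x$, with group $G_x$. The terms with $w\cdot\alpha=1$, frozen at $x$, define an element $P_x^{\rm top}$ of the complex enveloping algebra $\mathcal U(\mathfrak g_x)$.

**Definition 1.3.** The frame is *full* at $x$ if $P_x^{\rm top}\notin\mathcal U(\mathfrak h)$ for every proper real subalgebra $\mathfrak h\subset\mathfrak g_x$. A point is *regular* if some adapted frame is full there.

We call $P_x^{\rm top}$ *Rockland with parameter* if $\pi(P_x^{\rm top})+\lambda$ is injective on smooth vectors for all $\pi\in\widehat G_x$ and $\lambda\ge0$, except when $\pi$ is trivial and $\lambda=0$.

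### 1.4. Main results

Our first theorem characterises maximal hypoellipticity by inequalities with no derivative on their left hand side.

**Theorem 1.4.** *For an operator (1.1), the following are equivalent.*

(i) *$P$ is maximally hypoelliptic.*

(ii) *(Gaussian bound) For $0<t\le1$, the operator $e^{-t\mathcal L}$ has a kernel with*
$$|K_t(x,y)|\le\frac{C}{|B(x,t^{1/2m})|}\exp\Big(-c\Big(\frac{\operatorname{dist}(x,y)^{2m}}t\Big)^{\frac1{2m-1}}\Big).$$

(iii) *(Nash type inequality) For $0<r\le1$ and smooth $u$,*
$$\|u\|_2\le C\big\|A_r|u|\big\|_2+Cr^m\|Pu\|_2 .$$

(iv) *(Uncertainty principle) There are $\theta,C_0>0$ such that, for $0<r\le1$, every $(\theta,r)$-thin set $E$ and smooth $u$,*
$$\|u\|_2\le C_0\|u\|_{L_2(M\setminus E)}+C_0r^m\|Pu\|_2 .$$

The implication (i)⇒(ii) is Street's. The main new implication is (iv)⇒(i). Its proof ends with an application of the criterion of [AMY22].

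Our second theorem starts from the operator alone.

**Theorem 1.5.** *Let $P$ be a scalar differential operator with smooth coefficients. Its regular points contain a dense open set. If an adapted frame is full at $x$, the following dichotomy holds.*

(i) *If $P_x^{\rm top}$ is Rockland with parameter, then $\limsup_{\lambda\to\infty}\kappa_U(\lambda)<\infty$ for some neighbourhood $U$ of $x$. Any two adapted frames that are full at $x$ then define the same filtration $F^w=\operatorname{span}\{X_j:w_j\le w\}$ near $x$.*

(ii) *Otherwise there is $c>0$ such that, for every neighbourhood $U$ of $x$, we have $\kappa_U(\lambda)\ge c\log\lambda$ for all large $\lambda$.*

**Corollary 1.6.** *Let $P$ be as in Theorem 1.5.*

(i) *If $\liminf_{\lambda\to\infty}\kappa_M(\lambda)/\log\lambda=0$, then $P$ is Rockland with parameter at every regular point. In particular this holds if $-P$, defined on test functions, extends to the generator of a strongly continuous semigroup on $C_0(M)$.*

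(ii) *Let $M$ be closed and let $\mathcal L\ge0$ be a self-adjoint extension of $P$. Suppose each $e^{-t\mathcal L}$ has a bounded kernel, and $\sup_{t\le1}\sup_x\int|K_t(x,y)|\,dy<\infty$. Then, near every point of a dense open set, $P$ is maximally hypoelliptic for a filtration of the whole tangent bundle.*

The hypothesis of (ii) follows from a Gaussian bound in *any* metric for which the measure is doubling.

Theorem 1.5 is restricted to scalar operators and makes no claim at non-regular points. Section 5.4 shows that such points can occur when $\kappa_M$ is bounded, and that the rate $\log\lambda$ is optimal.

### 1.5. Structure of the paper

- Section 2 collects the results that we quote and describes two rescaling procedures.
- Section 3 proves Theorem 1.4.
- Section 4 constructs full frames.
- Section 5 proves Theorem 1.5 and Corollary 1.6, and gives examples.
- Appendix A proves two auxiliary lemmas on tangent cones.

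## 2. Preliminaries

### 2.1. Graded groups and their representations

A graded group $G$ carries dilations $\delta_r$ with positive integer exponents and a homogeneous norm $|\cdot|$. The algebra $\mathcal U(\mathfrak g)$ acts by left-invariant operators. We use four known facts.

**(F1) Kirillov's realisation** [CG90]. Let $\chi$ be a unitary character of a connected subgroup $S$. There is a polynomial diffeomorphism $S\times\mathbb R^l\to G$, $(b,t)\mapsto b\gamma(t)$, which carries $db\,dt$ to Haar measure. It realises $\operatorname{Ind}_S^G\chi$ on $L_2(\mathbb R^l)$ by
$$(\pi(g)\eta)(t)=e^{iq(g,t)}\eta(p(g,t)), \tag{2.1}$$
where $q,p$ are real polynomials with $q(e,t)=0$ and $p(e,t)=t$. Every irreducible unitary representation has this form, and its smooth vectors are then the Schwartz functions.

**(F2) Weak containment** [CGG87]. If $\xi\in\mathfrak g^*$ vanishes on a subalgebra $\mathfrak h$, the Kirillov representation $\pi_\xi$ is weakly contained in $L_2(H\backslash G)$, where $H=\exp\mathfrak h$.

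**(F3) Polynomial estimates** [SW01, §2]. Let $\|Q\|$ be the sum of the moduli of the coefficients of $Q$. For nonzero real polynomials of bounded degree on a fixed cube $K$, there are $C$ and $0<\beta\le1$ such that
$$|\{y\in K:|Q(y)|\le\varepsilon\|Q\|\}|\le C\varepsilon^\beta,\qquad\Big|\int_Ke^{iQ}f\Big|\le C\|Q-Q(0)\|^{-\beta}\|f\|_{C^1}.$$
Here the $C^1$ norm is taken on a fixed ball containing $K$.

**(F4) Liouville's theorem.** A tempered solution of a homogeneous Rockland equation $Ru=0$ is a polynomial. Indeed, $R^\dagger R$ and its transpose are hypoelliptic by [HN79], so Geller's theorem [Gel83] applies.

### 2.2. Tangent cones

In the setting of Section 1.2, let $\mathfrak g$ be the free nilpotent Lie algebra of step $s$, with generators again denoted by $X_j$. Let $B_R$ be the control ball of radius $R$ about $e\in G$. Replacing the generators by the vector fields gives a linear map $Y\mapsto Y^M$. Put
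$$\mathfrak h(y,r)=\{Y\in\mathfrak g:(\delta_rY)^M(y)=0\}.$$
Let $\mathcal G_x$ be the set of limits of $\mathfrak h(y_k,r_k)$ with $y_k\to x$ and $r_k\to0$. It is a compact subset of the Grassmannian of subspaces of codimension $n$. The *Helffer–Nourrigat cone* at $x$ is $\bigcup_{\mathfrak h\in\mathcal G_x}\mathfrak h^\perp$. Set $P_x^{\rm top}=\sum_{|\alpha|=m}a_\alpha(x)X^\alpha$, a matrix over $\mathcal U(\mathfrak g)$.

**Theorem 2.1** ([AMY22, Theorem A], in its version for systems). *The operator (1.1) is maximally hypoelliptic if $\pi_\xi(P_x^{\rm top})$ is injective on smooth vectors for every $x$ and every nonzero $\xi$ in the cone at $x$.*

The next two lemmas are proved in Appendix A. The first is a form of Mohsen's description of tangent cones [Moh22]. The second adapts Higson's positivity argument from [LMSZ25, Appendix A].

**Lemma 2.2.** *Suppose $y_k\to x$, $r_k\to0$ and $\mathfrak h(y_k,r_k)\to\mathfrak h$. Then $\mathfrak h$ is a subalgebra. Along a subsequence, there are open sets $\Omega_k$ exhausting $H\backslash G$ and open embeddings $\Phi_k:\Omega_k\to M$, with $\Phi_k(H)=y_k$, such that:*

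(i) *$\Phi_k^*(r_kX_j)\to X_j$ in $C^\infty_{\rm loc}$, and constant multiples of the pulled back densities converge in $C^\infty_{\rm loc}$ to the invariant density;*

(ii) *for fixed $R$, for $z$ in a fixed compact set and for large $k$,*
$$\Phi_k(zB_{R/2})\subset B(\Phi_k(z),Rr_k)\subset\Phi_k(zB_{2R}).$$

By (i), the isotropy algebra $\mathfrak h_z$ of any $z\in H\backslash G$ is the limit of $\mathfrak h(\Phi_k(z),r_k)$. Hence $\mathfrak h_z\in\mathcal G_x$.

**Lemma 2.3.** *Let $D$ be a square matrix over $\mathcal U(\mathfrak g)$ with $\langle Du,u\rangle\ge0$ for all vector valued test functions on $H\backslash G$. If $\pi$ is weakly contained in $L_2(H\backslash G)$, then $\langle\pi(D)\eta,\eta\rangle\ge0$ for all smooth $\eta$.*

### 2.3. Freezing a weighted frame

Given an adapted frame, choose an even integer $m$ for which all $v_j=mw_j$ are integers. Use the $v_j$ as dilation exponents, so that $P_x^{\rm top}$ has degree $m$. Put $|z|=\max_j|z_j|^{1/v_j}$ and
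$$\Theta_{y,\varepsilon}(z)=\exp\Big(\sum_j\varepsilon^{v_j}z_jX_j\Big)y .$$
For $y$ near $x$ and $\varepsilon|z|\le\varepsilon_0$, this is a chart of the local leaf through $y$. We identify $G_y$ with $\mathbb R^d$ by exponential coordinates. The following lemma is standard [RS76].

**Lemma 2.4.** *The fields $\Theta_{y,\varepsilon}^*(\varepsilon^{v_j}X_j)$ and the operator $P^{y,\varepsilon}=\Theta_{y,\varepsilon}^*(\varepsilon^mP)$ are smooth in $(y,\varepsilon,z)$ up to $\varepsilon=0$. At $\varepsilon=0$ they are the left-invariant fields of $G_y$ and $P_y^{\rm top}$. For $1\le R\le\varepsilon_0/\varepsilon$, the coefficients of $P^{y,\varepsilon}-P_y^{\rm top}$ are $O(\varepsilon R^C)$ on $|z|\le R$.*

*Proof.* Pull back the coframe dual to $(\varepsilon^{v_j}X_j)$ by $z\mapsto\Theta_{y,\varepsilon}(tz)$, and call the result $\omega^k(t)$. The structure equations give
$$\partial_t\omega^k=dz_k-\sum_{i,j}\varepsilon^{v_i+v_j-v_k}c_{ij}^k(\Theta_{y,\varepsilon}(tz))\,z_i\,\omega^j,\qquad\omega^k(0)=0 .$$
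This linear system is smooth up to $\varepsilon=0$, where it becomes the corresponding system for $G_y$. Together with (1.2), this proves the first two assertions. The last one follows from the case $R=1$ and the identity $\Theta_{y,\varepsilon R}=\Theta_{y,\varepsilon}\circ\delta_R$. ∎

## 3. Gaussian bounds and maximal hypoellipticity

This section proves Theorem 1.4. We first move the uncertainty principle to the tangent cones. We then exclude a null vector in each representation, treating two kinds of representation separately.

### 3.1. From Gaussian bounds to the uncertainty principle

The implication (i)⇒(ii) is proved in [Str23, Chapter 8]; see also [Str24, §4].

Assume (ii) and let $t=r^{2m}$. The spectral theorem gives $\|u-e^{-t\mathcal L}u\|_2\le r^m\|Pu\|_2$. By doubling,
$$\int_{B(x,R)}|u|\le C\int_{B(x,2R)}A_r|u|,\qquad R\ge r .$$
Summing over dyadic annuli, we bound $|e^{-t\mathcal L}u|$ by a multiple of the Hardy–Littlewood maximal function of $A_r|u|$. This proves (iii).

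Assume (iii). By doubling, $A_r$ is bounded on $L_1$ and $L_2$, uniformly in $r$. If $E$ is $(\theta,r)$-thin, the Cauchy–Schwarz inequality gives
$$\|A_r(1_E|u|)\|_2^2\le\theta\int A_r|u|^2\le C\theta\|u\|_2^2 .$$
For small $\theta$ this term can be absorbed in (iii), and (iv) follows.

In the rest of this section we assume (iv). Fix $x\in M$ and write $D=P_x^{\rm top}$.

### 3.2. Sparse sets

**Definition 3.1.** A closed set $E\subset H\backslash G$ is *sparse* if
$$\sigma_E(R):=\sup_z\frac{|\{g\in B_R:zg\in E\}|}{|B_R|}\longrightarrow0\qquad(R\to\infty).$$

**Lemma 3.2.** *Let $\mathfrak h\in\mathcal G_x$ and let $E\subset H\backslash G$ be sparse. There is $C_E$ such that*
$$\|u\|_2\le C_0\|1_{E^c}u\|_2+C_E\|Du\|_2$$
*for all test functions on $H\backslash G$. Here $C_0$ is the constant in (iv), and does not depend on $E$.*

*Proof.* Right translations preserve the measure. Hence, for $g\in B_R$,
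$$|E\cap zB_{2R}|\le\int_{zB_{3R}}1_E(yg)\,dy .$$
Averaging in $g$ gives $|E\cap zB_{2R}|\le\sigma_E(R)|zB_{3R}|$. A bounded number of right translates of $B_{R/2}$ cover $B_{3R}$, so $|zB_{3R}|\le C|zB_{R/2}|$. We may therefore fix $R$ such that
$$|E\cap zB_{2R}|\le\tfrac\theta2|zB_{R/2}|\qquad\text{for all }z .$$

Given $u$, put $u_k=u\circ\Phi_k^{-1}$ and $E_k=\Phi_k(E\cap\operatorname{supp}u)$. By Lemma 2.2(ii), a ball of radius $Rr_k$ meeting $E_k$ has centre $\Phi_k(z)$ with $z$ in a fixed compact set. The two parts of that lemma now show that $E_k$ is $(\theta,Rr_k)$-thin for large $k$.

Apply (iv) to $u_k$ and let $k\to\infty$. Since $\Phi_k^*(r_k^mP)\to D$, we obtain the assertion with $C_E=C_0R^m$. ∎

### 3.3. Representations of tangent groups

When $\mathfrak h\in\mathcal G_x$ is an ideal, the tangent cone is a group.

**Lemma 3.3.** *Let $\pi\in\widehat G$ be nontrivial. If $d\pi$ vanishes on an ideal $\mathfrak n\in\mathcal G_x$, then $\pi(D)$ is injective on smooth vectors.*

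*Proof.* Put $\bar G=G/\exp\mathfrak n$, and let $\ell:\bar G\to\mathbb R$ be a nonzero homomorphism. The slab $E=\{|\ell|\le T\}$ has $\sigma_E(R)\le CT/R$. Lemma 3.2 gives
$$\|u\|_2\le\frac{C_0}T\|\ell u\|_2+C_T\|Du\|_2 \tag{3.1}$$
for test functions on $\bar G$ and every $T>0$.

We transfer (3.1) to any representation $\rho=\operatorname{Ind}_S^{\bar G}\chi$ with $S\subset\ker\ell$ connected. Since $S$ is amenable, there are $f_k\in C_c^\infty(S)$ with $\|f_k\|_2=1$ whose left-invariant derivatives of positive order tend to zero in $L_2$. In the coordinates of (F1), set
$$u_k(b\gamma(t))=f_k(b)\chi(b)\eta(t),$$
where $\eta$ is a vector valued test function on $\mathbb R^l$.

In these coordinates, a left-invariant field on $\bar G$ is a combination of the $\partial_{t_i}$ and of left-invariant fields on $S$, with coefficients polynomial in $t$. Thus $\|Du_k\|_2\to\|\rho(D)\eta\|_2$. Also $\ell$ is a polynomial in $t$ alone. It follows that
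$$\|\eta\|_2\le\frac{C_0}T\|\ell\eta\|_2+C_T\|\rho(D)\eta\|_2 .$$
By density this holds for Schwartz $\eta$. Letting $T\to\infty$ shows that $\rho(D)$ is injective on Schwartz functions.

If $\pi$ is infinite dimensional, it is induced from a proper connected subgroup. Such a subgroup lies in the kernel of some $\ell\ne0$, and we take $\rho=\pi$.

If $\pi=e^{i\ell}$ is a character, take $S=\ker\ell$ and $\chi=1$. With $t=\ell$ as coordinate, $\rho(D)=\pi(D)(-i\,d/dt)^m$. Hence the matrix $\pi(D)$ is injective. ∎

### 3.4. The remaining representations

The next lemma says that a tangent cone is close to a group outside a sparse set.

**Lemma 3.4.** *Let $\mathcal V$ be an open subset of the Grassmannian containing all ideals that belong to $\mathcal G_x$. For every $\mathfrak h\in\mathcal G_x$, the set $E=\{z\in H\backslash G:\mathfrak h_z\notin\mathcal V\}$ is sparse.*

*Proof.* Fix an inner product on $\mathfrak g$, and represent a subspace by a Plücker vector $\omega$ in the exterior algebra. If $\operatorname{ad}(X_j)\omega=0$ for all generators, the subspace is an ideal. By compactness,
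$$\sum_j|\operatorname{ad}(X_j)\omega|\ge c|\omega|\qquad\text{on }\mathcal G_x\setminus\mathcal V. \tag{3.2}$$

Let $\omega_z$ represent $\mathfrak h_z$. Then $\omega(g)=\operatorname{Ad}(g^{-1})\omega_z$ represents $\mathfrak h_{zg}$. It is a polynomial in $g$ of bounded degree, and $X_j\omega=-\operatorname{ad}(X_j)\omega$. Dilation and equivalence of norms on polynomials give
$$\sup_{B_R}|X_j\omega|\le\frac CR\sup_{B_R}|\omega| .$$
By (3.2), every $g\in B_R$ with $zg\in E$ satisfies $|\omega(g)|\le CR^{-1}\sup_{B_R}|\omega|$. Dilate to $B_1$ and apply (F3). We obtain $\sigma_E(R)\le CR^{-\beta}$. ∎

**Lemma 3.5.** *Let $\pi=\pi_\xi$ with $\xi\in\mathfrak h^\perp$ and $\mathfrak h\in\mathcal G_x$. If $d\pi$ vanishes on no ideal belonging to $\mathcal G_x$, then $\pi(D)$ is injective on smooth vectors.*

*Proof.* Let $\mathfrak n\in\mathcal G_x$ be an ideal. Its image in the nilpotent algebra $\mathfrak g/\ker d\pi$ is a nonzero ideal, so it contains a nonzero central element. By Schur's lemma, there is $Z\in\mathfrak n$ with $d\pi(Z)=i$.

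Fix $\tau>0$. The ideals in $\mathcal G_x$ form a compact set. Hence there are finitely many $Z_a$ with $d\pi(Z_a)=i$ such that these ideals all lie in
$$\mathcal V=\{\mathfrak k:\text{ some }Z_a\text{ is at distance less than }\tau\text{ from }\mathfrak k\}.$$
Let $E$ be the sparse set of Lemma 3.4, and let $\nabla$ be the column formed by an orthonormal basis of $\mathfrak g$. The fields in $\mathfrak h_z$ vanish at $z$. So for $z\notin E$ there is an index $a$ with $|Z_au(z)|\le\tau|\nabla u(z)|$. Consequently,
$$|u|\le\sum_a|(Z_a-i)u|+\tau|\nabla u|\qquad\text{outside }E .$$
Insert this in Lemma 3.2 and square:
$$\|u\|_2^2\le2C_0^2\tau^2\|\nabla u\|_2^2+C_\tau\Big(\sum_a\|(Z_a-i)u\|_2^2+\|Du\|_2^2\Big).$$

By (F2) and Lemma 2.3, the same inequality holds for the smooth vectors of $\pi$. If $\pi(D)\eta=0$, the last bracket vanishes, and $\|\eta\|^2\le2C_0^2\tau^2\|\pi(\nabla)\eta\|^2$. Since $\tau$ is arbitrary, $\eta=0$. ∎

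*Proof of Theorem 1.4.* Section 3.1 gives (i)⇒(ii)⇒(iii)⇒(iv). Under (iv), Lemmas 3.3 and 3.5 cover every nontrivial representation in the Helffer–Nourrigat cone. Theorem 2.1 gives (i). ∎

**Remark 3.6.** The proof of (ii)⇒(i) applies unchanged to Hermitian vector bundles, because only test functions supported near $x$ enter Lemma 3.2. Take $P=(\bar\partial_b,\bar\partial_b^\dagger)$ on a compact CR manifold of finite commutator type. In any form degree, a Gaussian upper bound for $e^{-t\Box_b}$ in the control metric therefore forces the maximal estimate.

## 4. Existence of full frames

We return to an arbitrary scalar operator $P$. No estimate is assumed in this section. The idea is to raise the weights of those directions which the top part does not involve.

### 4.1. The subalgebra of the top part

Consider an adapted frame with $d=n$. Write $P_x^{\rm top}$ as the symmetrisation of a polynomial $p_x$ on $\mathfrak g_x^*$. For a subalgebra $\mathfrak h$, symmetrisation maps $S(\mathfrak h_{\mathbb C})$ onto $\mathcal U(\mathfrak h)$. Hence there is a smallest real subalgebra $\mathfrak h_x$ with $P_x^{\rm top}\in\mathcal U(\mathfrak h_x)$. It is generated by the real and imaginary parts of the vectors $dp_x(\xi)$, $\xi\in\mathfrak g_x^*$. By minimality it is graded.

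These generators and their brackets depend smoothly on $x$. On the open set where $\dim\mathfrak h_x$ is maximal, $\mathfrak h_x$ is therefore a smooth graded subbundle.

A smooth linear change among fields of equal weight preserves (1.2), the algebras $\mathfrak g_x$ and the top parts. This is because derivatives of the transition matrix contribute only terms of lower weight. After shrinking the domain and making such a change, we may assume
$$\mathfrak h_x=\operatorname{span}(X_1,\dots,X_a)\qquad\text{for all }x .$$
We call such a frame *prepared*.

### 4.2. Raising the weights

**Theorem 4.1.** *Every nonempty open set contains a nonempty open subset carrying an adapted frame which is full at each point.*

*Proof.* Start with a coordinate frame and weights so small that the top part is zero. It is prepared, with $a=0$.

Given a prepared frame, put $e_j=0$ for $j\le a$ and $e_j=1$ for $j>a$. Consider the weights $w+te$ for $t\ge0$. Adaptedness imposes one linear inequality in $t$ for each coefficient in (1.2) that is not identically zero. Only two kinds can fail as $t$ grows:

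- those attached to $c_{ij}^k$ with $i,j\le a<k$;
- those attached to $a_\alpha$ with $e\cdot\alpha>0$.

Both kinds are strict at $t=0$, since $\mathfrak h_x$ is a subalgebra and $P_x^{\rm top}\in\mathcal U(\mathfrak h_x)$. If there are no such inequalities, $X_1,\dots,X_a$ is the required frame.

Otherwise there is a largest admissible value $t_*>0$, and it is rational. Shrink the domain so that a coefficient whose inequality becomes an equality at $t_*$ vanishes nowhere. Use primes for the objects attached to $w'=w+t_*e$, and shrink again so that $\mathfrak h_x'$ is a subbundle.

If $c_{ij}^k$ contributes to $\mathfrak g_x'$, then $w_k'=w_i'+w_j'$ and $w_k\le w_i+w_j$. Hence $e_k\ge e_i+e_j$. It follows that $\mathfrak m=\operatorname{span}(X_j:j>a)$ is an ideal of $\mathfrak g_x'$, with quotient $\mathfrak h_x$. The new top part maps to the old one. By minimality, $\mathfrak h_x'$ maps onto $\mathfrak h_x$, so $\dim\mathfrak h_x'\ge a$.

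Suppose equality holds. Then $\mathfrak h_x'$ is a graded complement of $\mathfrak m$, with a basis
$$X_i+\sum_{j>a,\ w_j'=w_i}b_{ij}X_j,\qquad i\le a .$$
The $b_{ij}$ cannot all vanish. Indeed, the coefficient selected above shows that either $\operatorname{span}(X_1,\dots,X_a)$ is no longer a subalgebra, or its enveloping algebra no longer contains the top part. Thus $w_j<w_j'=w_i$ for some $i\le a<j$. Replacing $X_1,\dots,X_a$ by this basis gives a prepared frame with fewer pairs $i\le a<j$ for which the $j$th weight is below the $i$th.

Each step therefore increases $a$, or keeps $a$ and decreases this number of pairs. The procedure stops after finitely many steps. ∎

## 5. Resolvent estimates in the maximum norm

In Sections 5.1 and 5.2 we construct the test functions for Theorem 1.5(ii). Section 5.3 proves Theorem 1.5(i) and Corollary 1.6. We use the notation of Section 2.3.

### 5.1. Unstable operators

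**Definition 5.1.** An element $D\in\mathcal U(\mathfrak g)$ is *unstable* if, for all large integers $J$, there are $u_J\in C^\infty(G)$ with
$$|u_J(e)|\ge cJ,\qquad\|(D+1)u_J\|_\infty\le C,\qquad\|X^\alpha u_J\|_\infty\le C_\alpha e^{C_\alpha J}\quad\text{for all }\alpha,$$
where $c>0$ and all constants are independent of $J$.

If the image of $D$ on a quotient group is unstable, then so is $D$, by pulling back.

**Lemma 5.2.** *Suppose $P_x^{\rm top}$ is unstable for some adapted frame. For large $\lambda$ there are test functions $u$ on the local leaf through $x$, with supports shrinking to $x$, such that*
$$|u(x)|\ge c\log\lambda,\qquad\|(\lambda^{-1}P+1)u\|_\infty\le C,\qquad\|X^\alpha u\|_\infty\le C_\alpha\lambda^{C_\alpha}.$$
*In particular, the conclusion of Theorem 1.5(ii) holds.*

*Proof.* Multiply $u_J$ by a cutoff $\chi\circ\delta_{1/R}$, where $\chi(e)=1$ and $R=e^{C'J}$. Each derivative of the cutoff is $O(1/R)$. For a large fixed $C'$, the product therefore still satisfies the bounds of Definition 5.1.

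Let $\varepsilon=\lambda^{-1/m}$. By Lemma 2.4, replacing $P_x^{\rm top}$ with $P^{x,\varepsilon}$ causes an error $O(\varepsilon e^{C''J})$. Choose $J=\lfloor c'\log\lambda\rfloor$, with $c'$ so small that this error and $\varepsilon R$ tend to zero. Transport the product to the leaf by $\Theta_{x,\varepsilon}$. This gives $u$.

Finally, extend $u$ in a foliation chart by multiplying it by a cutoff in the transverse variables. This cutoff commutes with $P$. If its support is small enough, the first two bounds persist by continuity of the coefficients. ∎

### 5.2. Failure of the Rockland condition

Let $D\in\mathcal U(\mathfrak g)$ be homogeneous of degree $m>0$. The next lemma is an averaged and quantitative form of the decay of matrix coefficients studied by Howe and Moore [HM79].

**Lemma 5.3.** *Suppose $\pi(D)\eta=0$ for a smooth unit vector of some $\pi\in\widehat G$, and $\ker d\pi$ contains no nonzero homogeneous element. Then there is a smooth $\varphi$, with all left-invariant derivatives bounded, such that*
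$$D\varphi=0,\qquad\varphi(e)=1,\qquad|\varphi(g)|\le C|g|^{-\beta'}\quad\text{for some }\beta'>0 .$$

*Proof.* Put $\varphi(g)=\int_1^2\langle\pi(\delta_rg)\eta,\eta\rangle\,dr$. Only the decay needs proof. By (2.1),
$$\varphi(g)=\int_1^2\int_{\mathbb R^l}e^{iq_g(r,t)}\eta(p_g(r,t))\overline{\eta(t)}\,dt\,dr,$$
where $q_g(r,t)=q(\delta_rg,t)$ and $p_g(r,t)=p(\delta_rg,t)$. These are polynomials in $(r,t)$ of bounded degree, and $q_g(0,t)=0$.

The coefficients of the monomials $r^jt^\alpha$ are homogeneous of degree $j$ in $g$. Suppose those with $j\ge1$ all vanish at $g=\exp Y$. Then each $\delta_rg$ lies in the set
$$\{h:q(h,\cdot)=0,\ p(h,\cdot)=\operatorname{id}\}.$$
This set is a subgroup defined by polynomial equations, so it contains the one-parameter group through each of its elements. Hence $d\pi(\delta_rY)=0$ for all $r$, and $Y=0$. By homogeneity,
$$\|q_g\|+\|p_g\|\ge c|g|,\qquad|g|\ge1. \tag{5.1}$$

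Split $\mathbb R^l$ into unit cubes. Translating a cube to the origin changes the norms in (F3) by at most a polynomial factor, which the decay of $\overline{\eta(t)}$ absorbs. The oscillatory estimate gives
$$|\varphi(g)|\le C(1+\|p_g\|)\|q_g\|^{-\beta}.$$
Next apply the sublevel estimate to the set $\{|p_g|\le\|p_g\|^{1/2}\}$, and use the decay of $\eta(p_g)$ outside it. This gives
$$|\varphi(g)|\le C(1+\|p_g\|)^{-\beta/2}.$$
For large $|g|$, use the second bound if $\|p_g\|\ge|g|^{\beta/2}$. Otherwise use the first bound and (5.1). ∎

**Lemma 5.4.** *Let $N$ be a graded group, let $Q\in\mathcal U(\mathfrak n)$ be nonzero and homogeneous of degree $\nu>0$, and let $k\ge1$. Then $\partial_y^kQ$ is unstable on $\mathbb R\times N$.*

*Proof.* Choose test functions $\psi$ on $\mathbb R$ and $f_1,f_2$ on $N$ with
$$\psi^{(k)}(0)=1,\qquad f_1=1\text{ near }e,\qquad f_2(e)=0,\qquad Qf_2(e)=1 .$$
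Set $b=\psi^{(k)}\otimes f_1-\psi\otimes f_2$ and $h=(\partial_y^kQ+1)b$. Then $b(0,e)=1$, and $h(y,e)=0$ for every $y$. Hence $|h(y,g)|\le C|g|\,1_{\{|g|\le C\}}$.

The automorphism $\sigma(y,g)=(2^{-\nu}y,\delta_{2^k}g)$ preserves $\partial_y^kQ$. The function $u_J=\sum_{j=1}^Jb\circ\sigma^j$ equals $J$ at the identity. Moreover $(\partial_y^kQ+1)u_J=\sum_{j=1}^Jh\circ\sigma^j$, which is uniformly bounded by summing a geometric series. The derivative bounds are clear. ∎

**Theorem 5.5.** *Suppose $D$ lies in $\mathcal U(\mathfrak h)$ for no proper subalgebra $\mathfrak h$. If $D$ is not Rockland with parameter, it is unstable.*

*Proof.* Let $(\pi(D)+\lambda)\eta=0$ with $\|\eta\|=1$. If $\lambda>0$, a dilation reduces to $\lambda=1$, and we take $u_J(g)=J\langle\pi(g)\eta,\eta\rangle$.

Now let $\lambda=0$, so that $\pi$ is nontrivial. Let $\mathfrak n=\bigcap_r\delta_r(\ker d\pi)$, a proper graded ideal. Let $\bar D$ be the image of $D$ in $\mathcal U(\mathfrak g/\mathfrak n)$.

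*Case 1: $\bar D\ne0$.* We work on the quotient group, where Lemma 5.3 provides $\varphi$. Choose a test function $\psi$ with $\bar D\psi(e)=1$, and put
$$u_J=\sum_{j=1}^J(\varphi-2^{-jm}\psi)\circ\delta_{2^j}.$$
Then $u_J(e)=J+O(1)$, and
$$(\bar D+1)u_J=\sum_{j=1}^J(\varphi-\bar D\psi)\circ\delta_{2^j}+O(1).$$
The sum is uniformly bounded, because $|\varphi-\bar D\psi|\le C\min(|g|,|g|^{-\beta'})$. The derivatives of $u_J$ grow at most exponentially in $J$. So $\bar D$ and $D$ are unstable.

*Case 2: $\bar D=0$.* Enlarge $\mathfrak n$ to a graded ideal of codimension one. The image of $D$ in the quotient is still zero. Choose a homogeneous $Y\notin\mathfrak n$ and write
$$D=\sum_{j=0}^kY^jD_j,\qquad D_j\in\mathcal U(\mathfrak n),\quad D_k\ne0 .$$
Since $D\notin\mathcal U(\mathfrak n)$, we have $k\ge1$. Since the image of $D$ vanishes, the homogeneous element $D_k$ has positive degree.

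Increase the degree of $Y$ by one, keep the degrees on $\mathfrak n$, and divide all degrees by $m+k$. All brackets lie in $\mathfrak n$. So this defines a weighted frame on the manifold $G$, adapted to $D$. Its graded group is $\mathbb R\times N$ and its top part is $\partial_y^kD_k$.

Apply Lemmas 5.4 and 5.2 to this frame, with $\lambda=e^J$. Compose the resulting function with the original dilation $\delta_{\lambda^{-1/m}}$. By homogeneity of $D$, the composition satisfies Definition 5.1. ∎

### 5.3. The resolvent estimate

For the converse we use the scaling method of Simon [Sim97]. Fix a small neighbourhood $U_1$ of $x$ and set
$$[u]=\sup_{y\in U_1,\ 0<|z|\le\varepsilon_0}\frac{|u(\Theta_{y,1}(z))-u(y)|}{|z|^{1/2}} .$$

**Theorem 5.6.** *If $D=P_x^{\rm top}$ is Rockland with parameter, there is a neighbourhood $U$ of $x$ such that, for all small $\varepsilon$,*
$$\|u\|_\infty+\varepsilon^{1/2}[u]\le C\|(\varepsilon^mP+1)u\|_\infty,\qquad u\in C_c^\infty(U). \tag{5.2}$$

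*Proof.* The case $d=0$ is trivial, so let $d\ge1$. Following Agmon, add a variable $t$. The operator $D+(i\partial_t)^m$ is Rockland on $G_x\times\mathbb R$. By (F4), applied to $e^{it}h(g)$ and to $h(g)$, we have:

(a) a bounded solution of $(D+1)h=0$ is zero;

(b) a solution of $Dh=0$ with $|h(g)|\le|g|^{1/2}$ is zero.

If the theorem fails, there are $\varepsilon_k\to0$ and $u_k$, with supports shrinking to $x$, such that
$$\|u_k\|_\infty+\varepsilon_k^{1/2}[u_k]=1,\qquad f_k:=(\varepsilon_k^mP+1)u_k\to0\text{ uniformly}.$$

Let $|u_k|$ attain its maximum at $y_k$. The functions $u_k\circ\Theta_{y_k,\varepsilon_k}$ are bounded, and uniformly Hölder along the flows of the rescaled frames. These frames converge by Lemma 2.4, so the functions are locally equicontinuous. Every locally uniform limit solves $(D+1)h=0$ in the sense of distributions. By (a), $\|u_k\|_\infty\to0$.

Hence $\varepsilon_k^{1/2}[u_k]\to1$. Choose new points $y_k,z_k$ such that, with $r_k=|z_k|$ and $t_k=r_k/\varepsilon_k$,
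$$|u_k(\Theta_{y_k,1}(z_k))-u_k(y_k)|\ge\tfrac12t_k^{1/2}.$$
The left side tends to zero, so $t_k\to0$. One of the two points lies in the support of $u_k$, so $y_k\to x$. Put
$$h_k=t_k^{-1/2}\big(u_k\circ\Theta_{y_k,r_k}-u_k(y_k)\big).$$
These functions are locally equicontinuous and satisfy $|h_k(z)|\le|z|^{1/2}$. Each has modulus at least $\frac12$ somewhere on $\{|z|=1\}$. Finally,
$$P^{y_k,r_k}h_k=t_k^{m-1/2}\big(f_k-u_k-\varepsilon_k^mu_k(y_k)\,P1\big)\circ\Theta_{y_k,r_k}\longrightarrow0 .$$
A locally uniform limit contradicts (b). ∎

*Proof of Theorem 1.5.* Density is Theorem 4.1. Assertion (ii) follows from Theorem 5.5 and Lemma 5.2. The estimate in (i) is (5.2) with $\lambda=\varepsilon^{-m}$.

It remains to compare two frames $X$ and $X'$ which are full at $x$, in case (i). By the dichotomy, both top parts are Rockland with parameter. Use the same integer $m$ for both frames.

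For $y$ near $x$, transport a bump $\chi$ with $\chi(0)=1$ by the chart $\Theta_{y,\varepsilon}$ of the first frame. Extend it with an arbitrarily narrow transverse cutoff. The right side of (5.2) is then bounded. Applying (5.2) for the second frame shows that this function is nonzero at $\exp(tX_j')y$ whenever $|t|\le(c\varepsilon)^{v_j'}$.

That point therefore lies in $\Theta_{y,\varepsilon}(\operatorname{supp}\chi)$. Its $k$th coordinate in the chart $\Theta_{y,1}$ is thus $O(|t|^{v_k/v_j'})$. Differentiating at $t=0$ gives $X_j'(y)\in\operatorname{span}\{X_k(y):w_k\le w_j'\}$. By symmetry, the two filtrations agree. ∎

*Proof of Corollary 1.6.* Part (i) follows from Theorem 1.5(ii) and the Hille–Yosida estimate.

In (ii), we have $\|e^{-t\mathcal L}\|_{\infty\to\infty}\le Ce^{Ct}$. Taking the Laplace transform bounds $\kappa_M(\lambda)$ for large $\lambda$, so (i) applies.

Suppose a full frame had $d<n$. Narrow transverse cutoffs would give functions with $\|u_k\|_2=1$, $\|Pu_k\|_2\le C$ and $\|u_k\|_1\to0$. Since $K_t$ is bounded,
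$$1\le\|e^{-t\mathcal L}u_k\|_2+t\|Pu_k\|_2\le o(1)+Ct,$$
which is false for small $t$. Thus $d=n$. The Rockland condition at a point implies maximal hypoellipticity near it, for the weighted fields $X_j$, by [AMY22, Theorems C and D]. ∎

### 5.4. Examples

**Example 5.7 (The logarithm is optimal).** Let $P=\partial_1^2\partial_2^2$ on $\mathbb R^2$. The coordinate frame with weights $\frac14$ is full, and the top part is not Rockland. Fourier inversion shows that $\lambda(P+\lambda)^{-1}$ is convolution with
$$\sqrt\lambda\,F(\sqrt\lambda\,|x_1x_2|),\qquad F(s)=\pi^{-1}\operatorname{Re}K_0(2\sqrt{is}),$$
where $K_0$ is the modified Bessel function. The integral of the modulus of this kernel over $[-1,1]^2$ is
$$4\int_0^{\sqrt\lambda}|F(s)|\log(\sqrt\lambda/s)\,ds=O(\log\lambda).$$
Hence $\kappa_U(\lambda)\asymp\log\lambda$ for every small open set $U$.

**Example 5.8 (Non-regular points).** For $P=-x^2\partial_x^2$ on $\mathbb R$, the maximum principle gives $\kappa_{\mathbb R}\le1$. An adapted frame near $0$ consists of one field of weight at most $\frac12$, so $P_0^{\rm top}=0$. The origin is not regular.

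**Example 5.9 (The Cauchy problem).** Let $P=\partial_t+Q(t,x,\partial_x)$, where $Q$ is scalar and of any order. Suppose the Cauchy problem is stable in the maximum norm, in the sense that
$$\|u(t)\|_\infty\le C\int_0^t\|Pu(t')\|_\infty\,dt',\qquad u\in C_c^\infty((0,1)\times\mathbb R^n).$$
Applying this to $e^{\lambda t}u$ gives $\kappa(\lambda)\le C$. On a dense open subset of space-time, $P$ is therefore a Rockland operator along the leaves of a foliation. Transport, parabolic and Kolmogorov equations are familiar instances.

## Appendix A. Tangent cones and positivity

### A.1. Proof of Lemma 2.2

We use the scaling theorem of Nagel, Stein and Wainger [NSW85], in the form given in [Str23, Chapter 3]. There are $0<c\le\frac12$ and open embeddings $\Psi_{y,\rho}$ of the unit ball $\mathbb B\subset\mathbb R^n$, for $y\in M$ and small $\rho$, with $\Psi_{y,\rho}(0)=y$ and
$$B(y,c\rho)\subset\Psi_{y,\rho}(\tfrac12\mathbb B)\subset\Psi_{y,\rho}(\mathbb B)\subset B(y,\rho).$$
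The fields $\Psi_{y,\rho}^*(\rho X_j)$ are bounded in $C^\infty$ and satisfy Hörmander's condition uniformly. The pulled back densities, divided by $|B(y,\rho)|$, are bounded in $C^\infty$ and bounded below.

Consider the charts $\Psi_{k,l}=\Psi_{y_k,c^{-l}r_k}$ for $l\ge0$. The transition maps $\Psi_{k,l+1}^{-1}\Psi_{k,l}:\mathbb B\to\frac12\mathbb B$ intertwine the pullbacks of the fields $r_kX_j$ and of their brackets. Since these brackets span uniformly, the maps are bounded in $C^\infty_{\rm loc}$ and their Jacobians are bounded below.

Along a diagonal subsequence, the fields, densities and transition maps converge for each $l$. The limiting transition maps are local diffeomorphisms and limits of injective maps, so they are open embeddings. Gluing by them gives a manifold $M_\infty$. It is an increasing union of copies of $\mathbb B$, and so it is simply connected. Take $\Phi_k=\Psi_{k,l(k)}$, with $l(k)\to\infty$ sufficiently slowly.

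The limiting fields on $M_\infty$ satisfy Hörmander's condition. They are complete, because a flow line over a bounded time interval stays in a bounded rescaled control ball, and hence in one of the sets $\frac12\mathbb B$. Their brackets of length $s+1$ vanish. Indeed, before the limit, such a bracket is $O(r_k)$ times a combination of rescaled brackets of length at most $s$.

By Palais' theorem, $G$ acts transitively on $M_\infty$ from the right. The isotropy algebra of the base point contains $\mathfrak h$ and has codimension $n$, so it equals $\mathfrak h$. Simple connectivity gives $M_\infty=H\backslash G$. The limiting density is invariant because $\operatorname{div}(r_kX_j)\to0$. This proves (i).

Horizontal curves with the same controls, for the fields $\Phi_k^*(r_kX_j)$ and for the limiting fields, become uniformly close. By the uniform Hörmander condition, points that are close in a chart are close in both control distances. Hence the control distances converge locally uniformly, which gives (ii). ∎

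### A.2. Proof of Lemma 2.3

Let $\rho$ be the representation on $L_2(H\backslash G)$, and let $f\in C_c^\infty(G)$. There is a matrix $F$ over $C_c^\infty(G)$ such that $\sigma(F)=\sigma(f)^*\sigma(D)\sigma(f)$ for every unitary representation $\sigma$.

Since $\rho(f)$ preserves test functions, $\rho(F)\ge0$. Weak containment means that $\pi$ factors through the $C^*$-algebra $\rho(C^*(G))$. Hence $\pi(F)\ge0$, that is,
$$\langle\pi(D)\pi(f)\eta,\pi(f)\eta\rangle\ge0 .$$
As $f$ runs through an approximate identity, $\pi(f)\eta\to\eta$ in the topology of smooth vectors. The assertion follows. ∎
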